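# Optimal coverage accuracy of iterated smoothed bootstrap confidence limits for quantiles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ho and Lee showed that two levels of smoothed bootstrapping give a one-sided confidence interval for a quantile with coverage error $O(n^{-58/57})$, when the quantile function has four derivatives. With another method they obtained $O(n^{-25/14})$. We construct an iterated smoothed bootstrap and analyse it for any number of levels. With four derivatives, one level gives $O(n^{-2})$, two levels give $O(n^{-23/10})$, and a fixed-point version gives $O(n^{-7/2})$. With $s$ derivatives the last rate is $n^{-(s-1/2)}$. We prove a matching lower bound for a broad class of confidence limits.

## 1. Known and new results

Let $X_1,\dots,X_n$ be i.i.d. with quantile function $Q=F^{-1}$ and order statistics $X_{(i)}$. Fix $q,\alpha\in(0,1)$ and put $\theta=Q(q)$. Fix $0<\varepsilon<\min(q,1-q)$ and $D_1,D_2>0$. As in Ho and Lee [6], let $\mathcal F_s$ be the class of $F$ for which $Q$ is $C^s$ on $(q-\varepsilon,q+\varepsilon)$, with $Q'(q)\ge D_1$ and $|Q^{(i)}|\le D_2$ there for $1\le i\le s$. For an upper confidence limit $T$, define
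$$\operatorname{err}_s(T)=\sup_{F\in\mathcal F_s}\big|\mathbb P_F(\theta\le T)-(1-\alpha)\big|.$$

The following coverage errors are known for nonrandomized intervals.

| Method | Coverage error |
|---|---|
| Interpolated order statistics (Beran and Hall [2]) | $O(n^{-1})$ |
| Two-level smoothed bootstrap-$t$, $F\in\mathcal F_4$ (Ho and Lee [6, Theorem 4]) | $O(n^{-58/57})$ |
| Calibrated fractional order statistics (Goldman and Kaplan [4]) | $O(n^{-3/2}\log^3n)$ |
| Interpolation with analytic calibration (Ho and Lee [7]) | $O(n^{-3/2})$ |
| Interpolation with smoothed bootstrap calibration (Ho and Lee [7]) | $O(n^{-25/14})$ |

I know of no better one-sided rate than the last. The Bartlett-corrected interval of Chen and Hall [3] has two-sided error $O(n^{-2})$, but its one-sided error has order $n^{-1/2}$ [6, Section 1]. Further bootstrap iterations are left unexplored in [6, Section 2.5].

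We construct limits $T_k$, using $k$ levels of smoothed bootstrapping with bandwidth $m/n$, and a fixed-point version $T_*$. They are deterministic, symmetric in the observations, and location-scale equivariant. As in the theory of [6], bootstrap probabilities are taken to be exact.

**Theorem 1.** Let $s\ge3$, $k\ge1$ and $m=\lceil n^{(s-1)/(k+s-1)}\rceil$. Then
$$\operatorname{err}_s(T_k)=O(n^{-\gamma_{s,k}}),\qquad \gamma_{s,k}=\frac12+\frac{(k+1)(s-1)}{k+s-1}.$$

On Ho and Lee's class $\mathcal F_4$, the exponents for $k=1,2,3$ are $2$, $23/10$ and $5/2$. Even $\gamma_{3,1}=11/6$ exceeds $25/14$.

**Theorem 2.** For each $s\ge3$ there is a limit $T_*$, depending on only $s+1$ order statistics, such that
$$\operatorname{err}_l(T_*)=O(n^{-(l-1/2)})\qquad\text{for every } l=2,\dots,s.$$
It is Lipschitz in the data for the maximum norm, uniformly in $n$.

A lower bound requires some restriction, because a randomly selected order statistic can have exact coverage [11]. The randomness for such a selection can even be taken from the order in which the data arrive, an idea due to Korn [9]. Such limits always coincide with an observation, and we exclude this behaviour.

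Suppose $D_1<D<D_2$, and let $\mathbb P_0$ denote sampling from the uniform law on $[0,D]$. Put $N_c=\#\{i:|X_i-T|\le c/n\}$. Call a sequence of limits *regular* if:

* **(R1)** for some $A,c_0>0$, $\ \liminf_n\mathbb P_0(|T-\theta|\le An^{-1/2},\ N_{c_0}=0)>0$;
* **(R2)** $\lim_{c\downarrow0}\limsup_n\mathbb E_0(N_c-1)_+^2=0$.

Thus $T$ is not asymptotically always an observation, and it does not seek out near-ties. Section 6 shows that $T_k$ and $T_*$ are regular, and gives simple sufficient conditions for other limits.

**Theorem 3.** For $s\ge2$, every regular sequence satisfies
$$\liminf_n\ n^{s-1/2}\operatorname{err}_s(T)>0.$$

Hence **$n^{-(s-1/2)}$ is the exact optimal order of coverage error over $\mathcal F_s$ among regular limits.** On $\mathcal F_4$ it is $n^{-7/2}$.

Our procedure differs from that of [6] in both the root and the smoother. Bootstrap calibration and its iteration are due to Beran [1], Loh [10], and Hall and Martin [5]. Calibrating an interpolated limit is the idea of [7]. Our analysis trades derivatives for a small factor at each iteration, as in the work of Koltchinskii and Zhilova [8] on bias reduction. All results are asymptotic, and $n$ is assumed large throughout.

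## 2. The construction

### Interpolation

Write $X_i=Q(U_i)$ with $U_i$ independent and uniform, and let $N=\#\{i:U_i<q\}$. Choose $r$ so that $\mathbb P(N\le r)$ is nearest to $1-\alpha$. Put
$$\mathcal I=\{U_{(r)}<q<U_{(r+2)}\},\qquad p_n=\mathbb P(\mathcal I),\qquad \lambda=\frac{1-\alpha-\mathbb P(N<r)}{p_n}.$$
By the de Moivre–Laplace theorem, $r=nq+O(\sqrt n)$, $p_n\asymp n^{-1/2}$, and $\mathbb P(N=r+1)/\mathbb P(N=r)\to1$. The choice of $r$ therefore gives $\lambda\in[1/5,4/5]$.

Let $\nu=(n-r-1)/(1-q)\sim n$. On $\mathcal I$ define
$$t=\frac{q-U_{(r)}}{U_{(r+2)}-U_{(r)}},\qquad G=\nu\,(U_{(r+2)}-U_{(r)}).$$
By the joint density of two uniform order statistics, the density of $(t,G)$ given $\mathcal I$ is
$$\rho(t,G)=c_nG^2\Big(1-\frac{tG}{\nu q}\Big)_+^{r-1}\Big(1-\frac{(1-t)G}{\nu(1-q)}\Big)_+^{n-r-2}\tag{1}$$
on $[0,1]\times(0,\infty)$, where $c_n$ is a normalizing constant. Let $\Gamma$ be the distribution function of $t$ given $\mathcal I$. Let $W=\Gamma^{-1}$, extended by $0$ to the left of $[0,1]$ and by $1$ to the right. None of these quantities depends on $F$.

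Put $d=s-1$. For an integer $m\ge3$, define the shape statistic $Z=(Z_2,\dots,Z_d)$ by
$$Z_j=\frac{X_{(r+jm)}-X_{(r)}}{X_{(r+m)}-X_{(r)}}-j.$$
For measurable $v:\mathbb R^{d-1}\to\mathbb R$, set
$$T[v]=X_{(r)}+W(v(Z))\,(X_{(r+2)}-X_{(r)}),$$
with $T[v]=X_{(r)}$ if $X_{(r+m)}=X_{(r)}$.

Write $c_F(v)=\mathbb P_F(\theta\le T[v]\mid\mathcal I)$. If $Q$ is strictly increasing near $q$, the limit covers when $N<r$ and fails to cover when $N\ge r+2$. Hence
$$\mathbb P_F(\theta\le T[v])-(1-\alpha)=p_n\{c_F(v)-\lambda\}.\tag{2}$$

### Smoothing and iteration

For $a=(a_2,\dots,a_d)$, let $P_a$ be the polynomial of degree at most $d$ with
$$P_a(0)=0,\qquad P_a(1)=1,\qquad P_a(j)=j+a_j\quad(2\le j\le d).$$
Fix $b\in(0,1/2]$ such that $|P_a'-1|\le1/2$ on $[-1,d+1]$ whenever $|a|\le2b$. Let $\bar P_a$ be the continuous extension of $P_a|_{[-1,d+1]}$ with slope $1$ outside that interval. Let $F_a$ have quantile function $u\mapsto\bar P_a(\nu(u-q)/m)$.

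The bootstrap population is $F_Z$, rescaled by $X_{(r+m)}-X_{(r)}$ and shifted by $X_{(r)}$. Its quantile function is a local polynomial interpolant of the sample quantile function, re-indexed so that its $q$th quantile is $X_{(r)}$. By equivariance, the bootstrap coverage of $T[v]$ is $\mathbb P_{F_a}(0\le T[v])$ at $a=Z$.

Fix a smooth cutoff $0\le\chi\le1$, equal to $1$ on $\{|a|\le b\}$ and supported in $\{|a|<2b\}$. Define
$$v_0\equiv\lambda,\qquad v_{i+1}(a)=v_i(a)-\chi(a)\,\frac{\mathbb P_{F_a}(0\le T[v_i])-(1-\alpha)}{p_n},\qquad T_k=T[v_k].\tag{3}$$
This is additive calibration of the nominal level $\mathbb P(N<r)+p_nv$. Evaluating $v_k(Z)$ takes $k$ nested levels of resampling. The limit $T_*$ is defined in Section 4.

## 3. A smooth representation of coverage

Below, $C$ denotes constants, also used as exponents, that do not depend on $n$, $m$, $F$ or $v$. They may depend on the fixed parameters and on the order of a derivative or moment.

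### Coordinates

Let $\beta=m/(n-r-1)$ and $g=G/m$. Define
$$B_j=\frac1\beta\,\frac{U_{(r+jm)}-U_{(r+2)}}{1-U_{(r+2)}}\quad(1\le j\le d),\qquad \omega=(g,B),\qquad \omega_0=(0,1,\dots,d).$$
The vector $B$ is independent of $(U_{(r)},U_{(r+2)})$, hence of $(\mathcal I,t,G)$. On $[0,\infty)\times(0,\infty)^d$ define the convex function
$$M(\omega)=2+g+B_1+\dots+B_d+1/B_1.$$
Let $\mu$ be the law of $(G/m,B)$ when $G$ is instead given the density $\frac12e^{-G/2}$, independently of $B$.

**Lemma 1.** For each fixed $j\ge0$, $|\partial_t^j\rho|\le Ce^{-G/2}$ and $|W^{(j)}|\le C$ on $(0,1)$. Also $\Gamma'\to1$ uniformly, and $\mathbb EB_i=i-2/m$. For each fixed integer $p\ge1$ and $m\ge2p+4$,
$$\int|\omega-\omega_0|^p\,d\mu\le Cm^{-p/2},\qquad\int M^p\,d\mu\le C.\tag{4}$$

*Proof.* We have $(r-1)/(\nu q)\to1$ and $(n-r-2)/(\nu(1-q))\to1$. Each $t$-derivative of (1) lowers an exponent by one and produces a factor $O(G)$. Thus $|\partial_t^j\rho|/c_n\le CG^{2+j}e^{-3G/4}$. For each $G$, $\rho/c_n\to G^2e^{-G}$ uniformly in $t$. Dominated convergence gives $c_n\to1/2$ and $\Gamma'\to1$ uniformly. The bounds for $\rho$ and $W$ follow.

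Next, $\beta B_i$ is distributed as $S_{im-2}/S_{n-r-1}$, where the $S_j$ are partial sums of independent standard exponentials. This gives the mean of $B_i$. Moment bounds for these sums and Cauchy–Schwarz give $\mathbb E|B_i-i|^p\le Cm^{-p/2}$. The formula for beta moments gives $\mathbb EB_1^{-p}\le\prod_{i=1}^p m/(m-2-i)\le2^p$. These bounds imply (4). ∎

Let $x_j=\nu(U_{(r+jm)}-q)/m$ for $0\le j\le d$, and $x_+=\nu(U_{(r+2)}-q)/m$. On $\mathcal I$,
$$x_0=-tg,\qquad x_+=(1-t)g,\qquad x_j=x_++(1-\beta x_+)B_j\quad(j\ge1).$$
Write $\varphi[x,y]=\int_0^1\varphi'(x+u(y-x))\,du$ for divided differences, and set
$$R^\varphi=t\,\frac{\varphi[x_0,0]}{\varphi[x_0,x_+]},\qquad Z_j^\varphi=\frac{x_j-x_0}{x_1-x_0}\,\frac{\varphi[x_0,x_j]}{\varphi[x_0,x_1]}-j,\qquad H_v^\varphi=R^\varphi-W(v(Z^\varphi)).$$
Suppose $Q(u)=\theta+c\,\varphi(\nu(u-q)/m)$ with $c>0$, and $\varphi$ is $C^1$ with $\varphi'>0$ on an interval containing these points. Then $Z^\varphi=Z$ and $R^\varphi=(\theta-X_{(r)})/(X_{(r+2)}-X_{(r)})$. So **$T[v]$ covers exactly when $H_v^\varphi\le0$.** For $\varphi=P_a$ we write $R^a,Z^a,H_v^a$.

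We treat two regimes together, with a small constant $\eta\in(0,1/2]$.

* **Regime I:** $m$ is as in Theorem 1, $\ \Omega=\{|\omega-\omega_0|\le\eta\}$, and $\mathcal A=\{|a|\le2b\}$.
* **Regime II:** $m$ is a large fixed integer, $\ \Omega=\{M\le n^\eta\}$, and $\mathcal A=\{|a|\le n^{-1/2}\}$. The meaning of "$n$ large" may depend on $m$.

In both regimes $\Omega$ is a convex subset of $[0,\infty)\times(0,\infty)^d$ containing $\omega_0$. Markov's inequality and (4), with $p$ large, give
$$\mu(\Omega^c)\le Cn^{-2s},\qquad \mathbb P(\omega\notin\Omega\mid\mathcal I)\le Cn^{-2s}.\tag{5}$$

Let $\|v\|_{j,S}$ be the largest supremum over $S$ of the absolute value of a partial derivative of order at most $j$. We omit $S$ when it is the whole space. Call $v$ *$J$-admissible* if $v\in C^J$ and $\|v-\lambda\|_J\le1/10$. We always take $J\ge3$.

**Lemma 2.** For sufficiently small $\eta$, the following holds for all $a\in\mathcal A$, $\omega\in\Omega$ and $J$-admissible $v$. On $0\le t\le1$ we have $\partial_tH_v^a\ge1/2$, and $H_v^a$ has a unique zero $\tau_v(a,\omega)$. The partial derivatives of $\tau_v$ up to order $J$ are bounded by $CM^C$, and
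$$\tau_v(a,\omega_0)=W(v(a)).\tag{6}$$
In Regime I, also $|Z^a-a|\le C\eta$, with $C$ independent of $\eta$.

*Proof.* In both regimes $\beta g\le1/2$, so $x_1-x_0\ge B_1/2$. All the points $x_j,x_+$ lie in $[-1,d+1]$ in Regime I, and in $[-M,M]$ in Regime II. On the respective interval $|P_a'-1|\le1/2$. In Regime II this holds because $|a|M^d\to0$ when $\eta<1/(2d)$.

Thus $R^a$ and $Z^a$ are rational functions of $(t,a,\omega,\beta)$ whose denominators are at least $1/(4M)$. Each of their partial derivatives is therefore bounded by $CM^C$. These bounds do not depend on $\eta$, and they persist when $\beta$ is decreased to $0$.

When $g=0$, we have $R^a=t$ and $Z^a$ does not depend on $t$. The same is true when $a=0$ and $\beta=0$. By the mean value theorem,
$$|\partial_tR^a-1|+|\partial_tZ^a|\le\begin{cases}C\eta&\text{in Regime I},\\ C(|a|+\beta)M^C\le Cn^{-1/2+C\eta}&\text{in Regime II}.\end{cases}$$
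For small $\eta$ this gives $\partial_tH_v^a\ge1/2$.

Now $R^a=0$ at $t=0$, $R^a=1$ at $t=1$, and $0<W(v)<1$. So there is a unique zero. Implicit differentiation bounds its derivatives, since the only new denominators are powers of $\partial_tH_v^a$.

At $\omega_0$ we have $x_j=j$, so $R^a=t$ and $Z^a=a$. This gives (6). The mean value theorem gives the last assertion. ∎

### The calibration operator

Let $K(t,G)=\int_0^t\rho(t',G)\,dt'$. For $a\in\mathcal A$ define
$$\mathcal D[v](a)=\mathbb E_B\int_0^\infty 1_\Omega(\omega)\big\{K(\tau_v(a,\omega),G)-K(\tau_v(a,\omega_0),G)\big\}\,dG,$$
where $\omega=(G/m,B)$. By (5), (6) and $\Gamma(W(v))=v$,
$$\mathbb P\big(\omega\in\Omega,\ t\le\tau_v(a,\omega)\mid\mathcal I\big)=v(a)+\mathcal D[v](a)+O(n^{-2s}).\tag{7}$$

The next lemma is the key estimate: $\mathcal D$ gains a factor $1/m$ at the cost of two derivatives.

**Lemma 3.** Let $v,\tilde v$ be $J$-admissible and $j\le J-3$. Then $\mathcal D[v]\in C^j(\mathcal A)$ and
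$$\|\mathcal D[v]\|_{j,\mathcal A}\le C/m.\tag{8}$$
If $S\subset\mathcal A$, and $S'$ contains $Z^a$ for all $a\in S$, $t\in[0,1]$ and $\omega\in\Omega$, then
$$\|\mathcal D[\tilde v]-\mathcal D[v]\|_{j,S}\le (C/m)\,\|\tilde v-v\|_{j+2,S'}.\tag{9}$$

*Proof.* Let $\Phi(\omega,G)$, with $\omega$ and $G$ regarded as separate variables, have first and second $\omega$-derivatives bounded by $Le^{-G/2}M^C$ on $\Omega$. We claim that, on substituting $\omega=(G/m,B)$,
$$\Big|\mathbb E_B\int1_\Omega\{\Phi(\omega,G)-\Phi(\omega_0,G)\}\,dG\Big|\le CL/m.\tag{10}$$
Expand in the first argument about $\omega_0$. By convexity of $M$ and $\Omega$, and by (4), the quadratic remainder contributes at most
$$CL\int M^C|\omega-\omega_0|^2\,d\mu\le CL/m.$$
In the linear term, removing $1_\Omega$ costs at most $CL\,\mu(\Omega^c)^{1/2}\le CL/m$. What remains is also at most $CL/m$, because
$$\mathbb E_B(\omega-\omega_0)=(G/m,-2/m,\dots,-2/m).$$
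This proves (10).

For a multi-index $\kappa$ with $|\kappa|\le j$, apply (10) to $\Phi=\partial_a^\kappa K(\tau_v(a,\omega),G)$. Lemmas 1 and 2 allow $L=C$ and justify differentiating under the integral. This proves (8).

For (9), put $\phi=\tilde v-v$ and $v^u=v+u\phi$ for $0\le u\le1$. Each $v^u$ is $J$-admissible, and implicit differentiation gives
$$\partial_uK(\tau_{v^u},G)=\rho(t,G)\,\frac{W'(v^u(Z^a))\,\phi(Z^a)}{\partial_tH_{v^u}^a}\bigg|_{t=\tau_{v^u}(a,\omega)}.$$
This expression contains the factor $\phi(Z^a)$. For $a\in S$, its $(a,\omega)$-derivatives of order at most $j+2\le J-1$ are therefore bounded by $C\|\phi\|_{j+2,S'}\,e^{-G/2}M^C$. Apply (10) to its derivative $\partial_a^\kappa$, and integrate over $u$. ∎

### Comparison with true coverage

**Lemma 4.** Let $v$ be $J$-admissible, and let $\tilde v$ be measurable with $\sup|\tilde v-v|\le\zeta$.

(a) In Regime I, for $a\in\mathcal A$,
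$$|c_{F_a}(\tilde v)-v(a)-\mathcal D[v](a)|\le C(\zeta+n^{-2s}).$$

(b) In either regime, for $F\in\mathcal F_l$ with $2\le l\le s$, there is $a=a(F)$ with $|a|\le Cm/n$ such that
$$|c_F(\tilde v)-v(a)-\mathcal D[v](a)|\le C\big\{\zeta+n^{1-l}+(m/n)^{l-1}\sup|\nabla v|\big\}.$$

*Proof.* Let $\varphi$ represent the quantile function in question. Suppose that $|H_{\tilde v}^\varphi-H_v^a|\le\Delta(\omega)$ for all $t\in[0,1]$ and $\omega\in\Omega$. Since $\partial_tH_v^a\ge1/2$, the events $\{H_{\tilde v}^\varphi\le0\}$ and $\{t\le\tau_v\}$ can differ on $\Omega$ only when $|t-\tau_v|\le2\Delta$. By Lemma 1, (5) and (7), the quantity to be bounded is at most
$$C\int_\Omega\Delta\,d\mu+Cn^{-2s}.\tag{11}$$

In (a), $\varphi=\bar P_a$ agrees with $P_a$ on the relevant interval. So we may take $\Delta=C\zeta$.

In (b), put $h=m/\nu$ and
$$V(x)=\sum_{i=1}^{l-1}\frac{Q^{(i)}(q)(hx)^i}{i!},\qquad \varphi(x)=\frac{Q(q+hx)-\theta}{V(1)}.$$
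We have $V(1)=hQ'(q)(1+O(h))$. Hence $V/V(1)=P_a$ for some $a$ with $|a|\le Ch$, and in particular $a\in\mathcal A$. Taylor's theorem gives
$$|\varphi'(x)-P_a'(x)|\le C|hx|^{l-1}\qquad(|hx|<\varepsilon).$$
On $\Omega$ we have $hM\to0$ uniformly, $|x_j|\le M$, and $|x_0|,|x_+|\le g$. The divided differences of $P_a$ lie in $[1/2,3/2]$. Therefore
$$|R^\varphi-R^a|\le C(hg)^{l-1}\le C(G/n)^{l-1},\qquad |Z^\varphi-Z^a|\le CM^Ch^{l-1}.$$
Take $\Delta=C\{\zeta+(G/n)^{l-1}+M^Ch^{l-1}\sup|\nabla v|\}$ in (11), and use (4). ∎

## 4. The upper bounds

### Proof of Theorem 1

Work in Regime I, with $\eta$ so small that $|Z^a-a|\le b/(2k)$. Define a smooth counterpart of (3):
$$u_0\equiv\lambda,\qquad e_i=u_i+\mathcal D[u_i]-\lambda\ \text{ on }\mathcal A,\qquad u_{i+1}=u_i-\chi e_i.$$
Let $J=5k+3$. Induction using (8) gives
$$\|u_i-\lambda\|_{J-3i}\le C/m\qquad(0\le i\le k).\tag{12}$$
In particular, $u_0,\dots,u_k$ are $(2k+3)$-admissible.

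On $\{|a|\le b\}$ we have $\chi=1$, so
$$u_{i+1}-u_i=-e_i,\qquad e_{i+1}=\mathcal D[u_{i+1}]-\mathcal D[u_i].$$
Let $\mathcal A_i=\{|a|\le b-ib/(2k)\}$. Applying (9) with $S=\mathcal A_{i+1}$ and $S'=\mathcal A_i$ gives
$$\|e_{i+1}\|_{2(k-i-1),\mathcal A_{i+1}}\le(C/m)\,\|e_i\|_{2(k-i),\mathcal A_i}\qquad(0\le i<k).$$
By (8), $\|e_0\|_{2k,\mathcal A_0}\le C/m$. Therefore
$$\sup_{|a|\le b/2}|e_k(a)|\le Cm^{-k-1}.\tag{13}$$

By (2), the actual recursion (3) reads
$$v_{i+1}(a)=v_i(a)-\chi(a)\{c_{F_a}(v_i)-\lambda\}.$$
Lemma 4(a) and induction give $\sup|v_i-u_i|\le Cn^{-2s}$ for $i\le k$.

Now apply Lemma 4(b) with $l=s$, $v=u_k$ and $\tilde v=v_k$. By (12), $\sup|\nabla u_k|\le C/m$. Together with (13), this gives
$$\sup_{F\in\mathcal F_s}|c_F(v_k)-\lambda|\le C\big(m^{-k-1}+m^{s-2}n^{1-s}\big).$$
For the stated $m$, both terms have order $n^{-(k+1)(s-1)/(k+s-1)}$. Multiplying by $p_n\asymp n^{-1/2}$, as in (2), proves the theorem. ∎

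### Proof of Theorem 2

Work in Regime II with $J=s+2$. Near $a=0$, the smooth recursion above is $u\mapsto\lambda-\mathcal D[u]$. We replace $\mathcal D[u]$ by its Taylor polynomial and iterate to a fixed point.

Let $\Pi$ be the space of polynomials on $\mathbb R^{d-1}$ of degree at most $s-2$, with norm $\|p\|=\|\chi p\|_J$. For $\|p\|\le1/10$, let $\mathcal Tp$ be the Taylor polynomial of degree $s-2$ at $0$ of $-\mathcal D[\lambda+\chi p]$. Norms on the fixed finite-dimensional space $\Pi$ are equivalent, so Lemma 3 gives
$$\|\mathcal Tp\|\le C/m,\qquad\|\mathcal Tp-\mathcal T\tilde p\|\le(C/m)\|p-\tilde p\|.$$
Here $C$ is independent of $m$. Fix $m\ge10C$, large enough also for the finitely many uses of (4). Then $\mathcal T$ is a contraction of the ball $\{\|p\|\le1/10\}$ into itself. Let $p_*$ be its fixed point, and set
$$v_*=\lambda+\chi p_*,\qquad T_*=T[v_*].$$
The function $v_*$ does not depend on $F$. The limit $T_*$ uses only the $s+1$ order statistics $X_{(r)},X_{(r+2)},X_{(r+m)},\dots,X_{(r+dm)}$.

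On $\mathcal A$, the function $v_*+\mathcal D[v_*]-\lambda$ equals $\mathcal D[v_*]$ minus its Taylor polynomial of degree $s-2$. By (8) with $j=s-1$, its absolute value is at most $C|a|^{s-1}$. Since $m$ is fixed, Lemma 4(b) gives
$$\sup_{F\in\mathcal F_l}|c_F(v_*)-\lambda|=O(n^{1-s}+n^{1-l})=O(n^{1-l}).$$
Equation (2) now gives the claimed coverage error.

Finally, $W\circ v_*$ has a bounded gradient supported in $\{|Z|\le2b\}$. On that set, the derivatives of $Z$ with respect to the order statistics are at most
$$\frac C{X_{(r+m)}-X_{(r)}}\le\frac C{X_{(r+2)}-X_{(r)}}.$$
So $T_*$ has bounded gradient in its $s+1$ arguments on the convex cone of strictly ordered vectors, and it is continuous on the closure. Sorting is $1$-Lipschitz for the maximum norm. This proves the Lipschitz claim. ∎

Combining the limits of levels $\alpha/2$ and $1-\alpha/2$ gives equal-tailed two-sided intervals with the same error bounds.

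## 5. The lower bound: proof of Theorem 3

Rescale so that $D=1$, and hence $D_1<1<D_2$. Put $\delta=\operatorname{err}_s(T)$ and $Y=T-q$. Take $A,c_0$ from (R1). Let $h=c/n$, where $0<c\le\min(c_0,1)$ will be fixed later. In this section the constants $C$ do not depend on $c$, and $y$ ranges over $|y|\le(A+1)n^{-1/2}$.

**Step 1: pairs of distributions with the same quantile.** Choose $\varepsilon<\varepsilon'<\min(q,1-q)$. Put $I_-=[0,q-\varepsilon']$, $I_+=[q+\varepsilon',1]$, and
$$w=\frac{1_{I_+}}{|I_+|}-\frac{1_{I_-}}{|I_-|}.$$
Fix a smooth $0\le\psi\le1$, supported in $(-1,1)$, with $\psi(0)=1$. Let $\gamma=\kappa h^s$ for a small constant $\kappa>0$. Consider the densities on $[0,1]$
$$f_y=1+yw,\qquad \tilde f_y(x)=f_y(x)+\gamma\Big\{w(x)+\frac1h\,\psi'\Big(\frac{x-q-y}h\Big)\Big\}.$$
On $(q-\varepsilon',q+\varepsilon')$, their distribution functions are
$$x-y\qquad\text{and}\qquad x-y-\gamma+\gamma\,\psi\big((x-q-y)/h\big).$$
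Both have $q$th quantile $q+y$. Their derivatives of orders $1,\dots,s$ differ by at most $C\kappa$. By the formulas for derivatives of an inverse function, both distributions belong to $\mathcal F_s$ when $\kappa$ is small enough.

**Step 2: the first-order effect on coverage.** Write $\mathbb P_y,\mathbb E_y$ for sampling from $f_y$. Put
$$L_y=\prod_if_y(X_i),\qquad\Psi_y=\sum_i\psi\Big(\frac{X_i-q-y}h\Big),\qquad\xi_i=\frac{\tilde f_y(X_i)}{f_y(X_i)}-1.$$
Under $\mathbb P_y$ the $\xi_i$ are independent and centred, and
$$\sigma^2:=n\,\mathbb E_y\xi_1^2\le Cn\gamma^2/h\le Cn^{2-2s}.$$
Products of the $\xi_i$ over distinct index sets are orthogonal. Hence
$$\mathbb E_y\Big\{\prod_i(1+\xi_i)-1-\sum_i\xi_i\Big\}^2\le e^{\sigma^2}-1-\sigma^2\le\sigma^4.$$
With primes on $L$ and $\Psi$ denoting $y$-derivatives, $L_y\sum_i\xi_i=\gamma(L_y'-L_y\Psi_y')$. The coverage probabilities under $f_y$ and $\tilde f_y$ differ by at most $2\delta$. Consequently
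$$\big|\mathbb E_0\big[1\{Y\ge y\}(L_y'-L_y\Psi_y')\big]\big|\le C\gamma^{-1}(\delta+n^{2-2s}).\tag{14}$$

**Step 3: averaging over $y$.** Let $\pi(y)=\pi_0(\sqrt n\,y)$, where $0\le\pi_0\le1$ is smooth, equals $1$ on $[-A,A]$, and is supported in $[-A-1,A+1]$. Integrate the identity
$$\{\pi L(1-\Psi)\}'=\pi(L'-L\Psi')+\pi'L-(\pi L)'\Psi$$
over $y\le Y$, and take $\mathbb E_0$. The three terms on the right are bounded as follows.

* By (14), the first contributes at most $Cn^{-1/2}\gamma^{-1}(\delta+n^{2-2s})$.
* The second contributes $\int\pi'(y)\,\mathbb P_y(T\ge q+y)\,dy$. This is at most $C\delta$, because $\int\pi'=0$ and $\int|\pi'|\le C$.
* Under $\mathbb P_y$, $\Psi_y$ is bounded by a $\mathrm{Bin}(n,2c/n)$ variable, so $\mathbb E_y\Psi_y^2\le6c$. Also $\mathbb E_y(L_y'/L_y)^2\le Cn$. By Cauchy–Schwarz, the third term contributes at most $C\sqrt c\int(|\pi'|+\sqrt n\,\pi)\le C\sqrt c$.

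Thus
$$\mathbb E_0\big[\pi(Y)L_Y(1-\Psi_Y)\big]\le Cn^{-1/2}\gamma^{-1}(\delta+n^{2-2s})+C\delta+C\sqrt c,\tag{15}$$
where the integrand is zero when $Y$ lies outside the support of $\pi$.

**Step 4: using regularity.** We have $\Psi_Y=\sum_i\psi((X_i-T)/h)\le N_c$. Therefore
$$1-\Psi_Y\ge1\{N_c=0\}-(N_c-1)_+.$$
Let $S=n^{-1/2}\sum_iw(X_i)$. On the support of $\pi$ we have $|\log L_y|\le C(1+|S|)$. By Hoeffding's inequality, $S$ is sub-Gaussian under $\mathbb P_0$, uniformly in $n$. The left side of (15) is therefore at least
$$\mathbb E_0\big[e^{-C(1+|S|)}\,1\{|Y|\le An^{-1/2},\ N_{c_0}=0\}\big]-C\big\{\mathbb E_0(N_c-1)_+^2\big\}^{1/2}.$$
By (R1) and tightness of $S$, the first term is eventually at least some $c_1>0$ independent of $c$. By (R2), we can fix $c$ so small that the subtracted term plus $C\sqrt c$ is eventually at most $c_1/2$. Then (15) gives
$$c_1/2\le C\kappa^{-1}c^{-s}\big(n^{s-1/2}\delta+n^{3/2-s}\big)+C\delta.$$
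Since $s\ge2$, we have $n^{3/2-s}\to0$. Hence $\liminf_n n^{s-1/2}\delta>0$. ∎

## 6. Which limits are regular

**Proposition.**

1. If $X_{(j-K)}\le T\le X_{(j+K)}$ for deterministic $j=j_n$ and a fixed integer $K$, then (R2) holds.
2. Suppose $\sqrt n(T-\theta)$ is tight under $\mathbb P_0$, and moving any one observation by $\Delta$ moves $T$ by at most $|\Delta|/3$. Then $T$ is regular.
3. The limits $T_k$ and $T_*$ are regular.

*Proof.* Take $D=1$.

(1) An observation nearest to $T$ is some $X_{(i)}$ with $|i-j|\le K$. So $(N_c-1)_+$ is at most the sum, over these $i$, of the number of other observations within $2c/n$ of $X_{(i)}$. A sum of $\ell$ consecutive uniform spacings is distributed as $U_{(\ell)}$. The count on either side of $X_{(i)}$ is therefore stochastically at most $\mathrm{Bin}(n,2c/n)$. Hence $\mathbb E_0(N_c-1)_+^2\le C_K\,c$ for $c\le1$.

(2) Fix the other observations. The set of $x_1$ with $|x_1-T|\le c/n$ has diameter at most $3c/n$. Similarly, the set of $(x_1,x_2)$ with both coordinates within $c/n$ of $T$ has diameter at most $6c/n$ in the maximum norm. Hence $\mathbb E_0N_c^2\le3c+36c^2$. This gives (R2) and, with tightness, (R1).

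(3) Both limits lie in $[X_{(r)},X_{(r+2)}]$. So (R2) holds by part 1, and $\sqrt n(T-\theta)$ is tight. Their interpolation weights eventually lie in $[1/20,19/20]$, and they do not use $X_{(r+1)}$.

Put $\Delta=X_{(r+2)}-X_{(r)}$, so that $\mathbb P_0(n\Delta\le\sqrt c)\le\sqrt c$. If $n\Delta>\sqrt c$ and $\sqrt c<1/20$, only $X_{(r+1)}$ can lie within $c/n$ of $T$. Given the other order statistics, $X_{(r+1)}$ is uniform on an interval of length $\Delta$. Thus $\mathbb P_0(N_c\ge1)\le3\sqrt c$, and (R1) follows. ∎

The proof of Theorem 3 also applies along subsequences. With part 1, this gives a statement that does not mention regularity. *If a $\sqrt n$-consistent limit stays within a bounded number of ranks of a prescribed order statistic and has $\operatorname{err}_s(T)=o(n^{-(s-1/2)})$, then $n\min_i|T-X_i|\to0$ in $\mathbb P_0$-probability.* So an interpolation rule can beat the rate of Theorem 2 only by asymptotically collapsing onto the observations.
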